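\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tV}{\widetilde V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Functoriality and Nica amenability for right-LCM monoids]
{A short proof of functoriality and Nica amenability\\ for inclusions of right-LCM monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laca and Li proved that an inclusion of right-LCM monoids that is closed under
factorization and preserves orthogonality induces an embedding of the full
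C*-algebras, and that for cancellative monoids Nica amenability passes to the
submonoid. We give a short, self-contained proof of both statements and of the
dilation theorem behind them. The positivity needed for the dilation comes from
one matrix identity, $K^2=NK$ with $N\geq0$. The argument also yields a
conditional expectation onto the C*-algebra of the submonoid and, for
cancellative monoids, an embedding of the reduced C*-algebras with no
amenability assumption.
\end{abstract}

\maketitle

\section{Introduction}

A C*-algebra generated by isometries is often determined by very few relations.
Coburn found the first instance of this, for a single nonunitary isometry
\cite{Coburn}, and Cuntz found another, for isometries with orthogonal ranges
\cite{Cuntz}. Nica gave a common setting for such results by extracting a
covariance relation from the left regular representation of a quasi-lattice
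ordered semigroup \cite{Nica}. His relation makes sense for every right-LCM
monoid $P$, see \cite{BLS17,Norling}, and it defines a full C*-algebra $C^*(P)$.
The monoid is called Nica amenable when its left regular representation is
faithful on $C^*(P)$. Crisp and Laca showed that right-angled Artin monoids have
this property and that nonabelian ones of spherical type do not \cite{CL}.

The full C*-algebra of a discrete group contains that of each subgroup, because
representations can be induced. Monoids are less well behaved: the inclusion
$\mathbb N\subset\mathbb Z$ gives the quotient map from the Toeplitz algebra onto
$C(\mathbb T)$. Brownlowe, Larsen and Stammeier gave a criterion for an inclusion
$P_1\subset P$ to induce a homomorphism $C^*(P_1)\to C^*(P)$ \cite{BLS18}. Laca
and Li then proved that this homomorphism is injective when the inclusion is
closed under factorization and preserves orthogonality. They deduced that, for
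cancellative $P$, Nica amenability passes from $P$ to $P_1$, and so settled the
question of Nica amenability for all Artin monoids \cite{LL}.

The proof in \cite{LL} extends a covariant representation of $P_1$ by zero and
appeals to the regular dilation theorem of B.~Li \cite[Theorem 3.9]{BLi}, where
most of the work is done. That theorem derives the positivity of a kernel from a
family of inclusion-exclusion inequalities, and shows by computations with least
common multiples that the resulting dilation is covariant. The step from
injectivity to amenability then uses conditional expectations onto the diagonal
subalgebras, together with the isomorphism between the full and reduced
diagonals. Neshveyev and Stammeier also obtained the injectivity, in a paper
based on the groupoid model of $C^*(P)$ \cite{NS}; they call the submonoids in
question hereditary. For a related result on open subgroupoids see
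\cite[Lemma 7.1]{Hume}.

Our purpose is to show that none of this machinery is needed. The obstacle to
inducing a representation from $P_1$ to $P$ is the positivity of certain Gram
matrices $K$. For a subgroup, these matrices split into blocks along the cosets.
For a submonoid there is no such splitting, because the sets $pP_1$ can overlap.
One consequence of the splitting survives, however, namely an identity $K^2=NK$
in which $N$ is positive and diagonal. For a subgroup, $N$ counts the indices in
each block. For a submonoid, the identity follows in one line from the fact that
range projections commute. It gives $K^3=KNK\geq0$, and therefore $K\geq0$.

After recalling the definitions in Section~\ref{sec:prelim}, we use this
observation in Section~\ref{sec:main} to prove the dilation theorem of Laca and
Li, Theorem~\ref{thm:dilation}, for which preservation of orthogonality turns out
to be unnecessary. The embedding of full C*-algebras follows,
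Corollary~\ref{cor:full}. A limit of vector states then gives the embedding of
reduced C*-algebras, Proposition~\ref{prop:reduced}, and with it the inheritance
of Nica amenability, Theorem~\ref{thm:amenable}. Thus we recover
\cite[Theorem 3.7, Corollary 3.8 and Theorem 3.9]{LL} in full, using only basic
C*-algebra theory. In Section~\ref{sec:applications} we recall the applications.

Several ingredients are borrowed. Building a Hilbert space from a positive
definite kernel goes back to Kolmogorov and Naimark, and our use of it is an
instance of induction in the sense of Rieffel \cite{Rieffel}. The dilation we
construct is the one obtained in \cite{LL}, and our kernel extends the one in
\cite{BLi}. Representing the left inverse hull of $P$, as in
Lemma~\ref{lem:hull}, is standard \cite{Norling}. Inner products with values in
an inverse semigroup appear in \cite{Steinberg,Uchimura}, and positivity of
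restriction maps on inverse semigroup algebras is studied in \cite{Milan}. The
limit in Proposition~\ref{prop:reduced} expresses the familiar density of the
principal points in Nica's spectrum \cite{Nica}. Our contribution is the
positivity argument, which we have not found in the literature, and the
arrangement of the proof so that covariance is inherited directly from the left
regular representation.

\section{Preliminaries on monoids and covariant representations}\label{sec:prelim}

A monoid $P$ with identity $e$ is \emph{right-LCM} if it is left cancellative
and, for all $p,q\in P$, the set $pP\cap qP$ is either empty or of the form $rP$.
We allow nontrivial units, and we do not assume that $P$ is countable or embeds
in a group. \emph{Cancellative} means both left and right cancellative.

\begin{definition}
A unital representation $V\colon P\to\cB(\cH)$ by isometries is
\emph{Nica-covariant} if
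\begin{equation}\label{eq:nica}
V_pV_p^*V_qV_q^*=
\begin{cases}
V_rV_r^* & \text{if } pP\cap qP=rP,\\
0 & \text{if } pP\cap qP=\emptyset.
\end{cases}
\end{equation}
\end{definition}

If $rP=r'P$, then $r'=ru$ and $r=r'u'$ with $uu'=e$, so $V_u$ is unitary. In
particular, the choice of $r$ in \eqref{eq:nica} does not matter. Multiplying
\eqref{eq:nica} by $V_p^*$ on the left and by $V_q$ on the right gives
\begin{equation}\label{eq:wick}
V_p^*V_q=
\begin{cases}
V_cV_d^* & \text{if } pP\cap qP=rP \text{ and } r=pc=qd,\\
0 & \text{if } pP\cap qP=\emptyset.
\end{cases}
\end{equation}

The \emph{left regular representation} on $\ell^2(P)$ is given by
$\lambda_p\delta_z=\delta_{pz}$. It is Nica-covariant, since
$\lambda_p\lambda_p^*$ is the projection onto $\ell^2(pP)$, and it generates the
\emph{reduced C*-algebra} $C^*_\lambda(P)$. The \emph{full C*-algebra} $C^*(P)$
is generated by a universal Nica-covariant representation $w$. By
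\eqref{eq:wick}, the elements $w_pw_q^*$ span a dense subspace of $C^*(P)$. We
also write $\lambda$ for the canonical surjection $C^*(P)\to C^*_\lambda(P)$.

\begin{definition}
The monoid $P$ is \emph{Nica amenable} if $\lambda\colon C^*(P)\to C^*_\lambda(P)$
is injective.
\end{definition}

We will work with the left inverse hull of $P$, viewed as the set of operators
\[
S(P):=\{\lambda_p\lambda_q^*:p,q\in P\}\cup\{0\}.
\]
The operator $\lambda_p\lambda_q^*$ sends $\delta_{qz}$ to $\delta_{pz}$ for
$z\in P$ and annihilates the other basis vectors.

\begin{lemma}\label{lem:hull}
The set $S(P)$ is closed under products and adjoints. For every Nica-covariant
representation $V$, the formulas $\tV(\lambda_p\lambda_q^*)=V_pV_q^*$ and
$\tV(0)=0$ define a map on $S(P)$ that preserves products and adjoints.
\end{lemma}

\begin{proof}
Suppose $\lambda_p\lambda_q^*=\lambda_{p'}\lambda_{q'}^*$. Then $qP=q'P$, so
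$q'=qu$ with $V_u$ unitary, and evaluating at $\delta_{q'}$ gives $p'=pu$. Hence
$V_{p'}V_{q'}^*=V_pV_q^*$. Since $\lambda_p\lambda_q^*$ is never zero, $\tV$ is
well defined. The claims about adjoints are clear, and those about products
follow from \eqref{eq:wick}, which holds for both $\lambda$ and $V$.
\end{proof}

\section{Main Results}\label{sec:main}

Throughout this section $P$ is a right-LCM monoid and $P_1$ is a submonoid. The
two conditions below are those of \cite{LL}.

\begin{definition}
The inclusion $P_1\subset P$ is \emph{closed under factorization} if $p,q\in P$
and $pq\in P_1$ imply $p,q\in P_1$. It \emph{preserves orthogonality} if
$a,b\in P_1$ and $aP_1\cap bP_1=\emptyset$ imply $aP\cap bP=\emptyset$.
\end{definition}

Let $\mu$ be the left regular representation of $P_1$, and let
$J\colon\ell^2(P_1)\to\ell^2(P)$ be the inclusion.

\begin{lemma}\label{lem:compress}
If $P_1\subset P$ is closed under factorization, then $P_1$ is right-LCM, and
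\begin{equation}\label{eq:J}
\lambda_aJ=J\mu_a,\qquad \lambda_a^*J=J\mu_a^*,\qquad \lambda_p^*J=0
\qquad(a\in P_1,\ p\in P\setminus P_1).
\end{equation}
In particular, $J^*S(P)J\subset S(P_1)$. If the inclusion also preserves
orthogonality, then for $a,b\in P_1$,
\begin{equation}\label{eq:lcm}
aP\cap bP\neq\emptyset\quad\Longrightarrow\quad
aP\cap bP=rP\ \text{ and }\ aP_1\cap bP_1=rP_1\ \text{ for some } r\in P_1.
\end{equation}
\end{lemma}

\begin{proof}
The set $pP\cap P_1$ equals $pP_1$ for $p\in P_1$ and is empty otherwise. This
gives \eqref{eq:J}, so $J^*\lambda_p\lambda_q^*J$ equals $\mu_p\mu_q^*$ for
$p,q\in P_1$ and is zero otherwise. It also gives
$aP_1\cap bP_1=aP\cap bP\cap P_1$ for $a,b\in P_1$. If this set is nonempty and
$aP\cap bP=rP$, then $r\in P_1$ and the set equals $rP_1$. Thus $P_1$ is
right-LCM, and \eqref{eq:lcm} holds when orthogonality is preserved.
\end{proof}

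The next lemma takes the place of the dilation theory used in \cite{LL}.

\begin{lemma}\label{lem:positive}
Let $K=[K_{ij}]$ be a self-adjoint $n\times n$ matrix over $\cB(\cH)$ such that
\[
K_{ij}K_{jk}=K_{ij}K_{ij}^*K_{ik}\qquad\text{for all } i,j,k.
\]
Then $K\geq0$.
\end{lemma}

\begin{proof}
Summing over $j$ gives $K^2=NK$, where $N$ is the diagonal matrix with entries
$N_{ii}=\sum_jK_{ij}K_{ij}^*\geq0$. Hence $K^3=KNK\geq0$, and so the spectrum of
the self-adjoint operator $K$ lies in $[0,\infty)$.
\end{proof}

\begin{theorem}\label{thm:dilation}
Suppose $P_1\subset P$ is closed under factorization, and let
$V\colon P_1\to\cB(\cH)$ be a Nica-covariant representation. Then there are a
Hilbert space $\cK\supset\cH$ and a Nica-covariant representation
$W\colon P\to\cB(\cK)$ such that
\begin{enumerate}
\item $\cH^\perp$ is invariant under $W_p$ for every $p\in P$;
\item the compression of $W_p$ to $\cH$ is $V_p$ if $p\in P_1$, and is $0$ if
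$p\notin P_1$;
\item $\cH$ reduces $W_a$ for every $a\in P_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X:=\{sJ:s\in S(P)\}$, a set of operators from $\ell^2(P_1)$ to $\ell^2(P)$.
By Lemma~\ref{lem:compress}, $x^*y\in S(P_1)$ for all $x,y\in X$. Each $x\in X$
maps some of the basis vectors injectively to basis vectors and annihilates the
rest. So $x^*=x^*xx^*$, and the projections $xx^*$ are diagonal and hence
commute. Therefore, for $x,y,z\in X$,
\[
(x^*y)(y^*z)=x^*(xx^*)(yy^*)z=x^*(yy^*)(xx^*)z=(x^*y)(x^*y)^*(x^*z).
\]
Applying the map $\tV\colon S(P_1)\to\cB(\cH)$ of Lemma~\ref{lem:hull} to the two
ends, we see from Lemma~\ref{lem:positive} that $[\tV(x_i^*x_j)]\geq0$ for all
$x_1,\dots,x_n\in X$.

The form $\langle f,g\rangle=\sum_{x,y}\langle\tV(x^*y)f(y),g(x)\rangle$ on
finitely supported functions $X\to\cH$ is thus positive semidefinite. Let $\cK$
be the separated completion, and let $R_xh\in\cK$ be the class of the function
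with value $h$ at $x$ and $0$ elsewhere. The ranges of the operators
$R_x\colon\cH\to\cK$ span a dense subspace, and
\[
R_x^*R_y=\tV(x^*y)\qquad(x,y\in X).
\]
In particular $R_0=0$, and $R_J$ is an isometry.

Since $(\lambda_px)^*(\lambda_py)=x^*y$, there is an isometry $W_p$ on $\cK$ with
$W_pR_x=R_{\lambda_px}$. For every $y\in X$ we have
$R_y^*W_p^*R_x=\tV(y^*\lambda_p^*x)=R_y^*R_{\lambda_p^*x}$. Thus
\[
W_pR_x=R_{\lambda_px}\qquad\text{and}\qquad W_p^*R_x=R_{\lambda_p^*x}
\qquad(p\in P,\ x\in X).
\]
A product of the $W_p$ and $W_p^*$ therefore acts on $R_x$ as the corresponding
product of the $\lambda_p$ and $\lambda_p^*$ acts on the index $x$. Since
$\lambda$ is a Nica-covariant representation and $R_0=0$, it follows that $W$ is
a Nica-covariant representation.

Finally, we transfer \eqref{eq:J} to $W$. If $t\in S(P_1)$ and $Jt\in X$, then
$R_y^*R_{Jt}=\tV(y^*Jt)=R_y^*R_J\tV(t)$ for every $y\in X$, so
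$R_{Jt}=R_J\tV(t)$. Taking $t=\mu_a$, $\mu_a^*$ and $0$, we obtain
\[
W_aR_J=R_JV_a,\qquad W_a^*R_J=R_JV_a^*,\qquad W_p^*R_J=0
\qquad(a\in P_1,\ p\in P\setminus P_1).
\]
Once $\cH$ is identified with $R_J\cH$, these relations give (1), (2) and (3).
\end{proof}

For the rest of the section we assume that $P_1\subset P$ is closed under
factorization and preserves orthogonality. Let $v$ and $w$ be the universal
Nica-covariant representations of $P_1$ and $P$. By \eqref{eq:lcm}, the
restriction of $w$ to $P_1$ is Nica-covariant, so there is a $*$-homomorphism
\[
\varphi\colon C^*(P_1)\to C^*(P),\qquad \varphi(v_a)=w_a .
\]

\begin{corollary}\label{cor:full}
The homomorphism $\varphi$ is isometric, and its image is the range of a
conditional expectation on $C^*(P)$.
\end{corollary}

\begin{proof}
Regard $C^*(P_1)$ as a unital subalgebra of some $\cB(\cH)$, and apply
Theorem~\ref{thm:dilation} to $v$. Let $\pi$ be the representation of $C^*(P)$
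determined by $W$, and let $E(y)$ be the compression of $\pi(y)$ to $\cH$. By (1)
and (2), $E(w_pw_q^*)$ equals $v_pv_q^*$ for $p,q\in P_1$ and is zero otherwise.
So $E$ is a unital completely positive map into $C^*(P_1)$ with
$E\circ\varphi=\mathrm{id}$. Hence $\varphi$ is isometric and $\varphi\circ E$ is
the required conditional expectation.
\end{proof}

We turn to the reduced C*-algebras. The following embedding is obtained in
\cite[Corollary 3.10]{LL} under an amenability assumption.

\begin{proposition}\label{prop:reduced}
If $P$ is cancellative, then the representations $\lambda\circ\varphi$ and $\mu$
of $C^*(P_1)$ have the same kernel. Thus $\mu_a\mapsto\lambda_a$ extends to an
isometric $*$-homomorphism $C^*_\lambda(P_1)\to C^*_\lambda(P)$.
\end{proposition}

\begin{proof}
Put $\sigma=\lambda\circ\varphi$. By \eqref{eq:J}, $\sigma(y)J=J\mu(y)$ for all
$y\in C^*(P_1)$, so $\ker\sigma\subset\ker\mu$.

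For $p\in P$, consider the state $\omega_p(y)=\langle\sigma(y)\delta_p,\delta_p\rangle$.
The value $\omega_p(v_av_b^*)$ is $1$ if $p=az=bz$ for some $z\in P$, and is $0$
otherwise. By right cancellation,
\[
\omega_p(v_av_b^*)=
\begin{cases}
1 & \text{if } a=b \text{ and } p\in aP,\\
0 & \text{otherwise.}
\end{cases}
\]
Fix $p$ and let $D=\{c\in P_1:p\in cP\}$. This set contains $e$, and by
\eqref{eq:lcm} it is directed by the relation $a\leq c\iff c\in aP$. If $a\in D$,
then $c\in aP$ for all large $c\in D$. If $a\in P_1\setminus D$, then
$c\notin aP$ for all $c\in D$. Hence the net of states $(\omega_c)_{c\in D}$
converges to $\omega_p$ on each $v_av_b^*$, and so on all of $C^*(P_1)$. For
$y\in\ker\mu$ this gives
\[
\|\sigma(y)\delta_p\|^2=\omega_p(y^*y)=\lim_{c\in D}\omega_c(y^*y)
=\lim_{c\in D}\|\mu(y)\delta_c\|^2=0.
\]
Since $p$ was arbitrary, $\sigma(y)=0$.
\end{proof}

\begin{theorem}\label{thm:amenable}
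Let $P$ be a cancellative right-LCM monoid, and suppose $P_1\subset P$ is closed
under factorization and preserves orthogonality. If $P$ is Nica amenable, then
$P_1$ is Nica amenable.
\end{theorem}

\begin{proof}
The map $\lambda$ is injective by hypothesis and $\varphi$ is injective by
Corollary~\ref{cor:full}. By Proposition~\ref{prop:reduced},
$\ker\mu=\ker(\lambda\circ\varphi)=0$.
\end{proof}

\section{Applications}\label{sec:applications}

The applications below are due to Laca and Li \cite[Section 4]{LL}. We include
them to show how the hypotheses are checked.

\subsection{Artin Monoids}
Given $m_{ij}=m_{ji}\in\{2,3,\dots,\infty\}$ for distinct $i,j\in\{1,\dots,n\}$,
the Artin monoid $A_M^+$ has generators $s_1,\dots,s_n$ and, for each finite
$m_{ij}$, a relation $s_is_js_i\cdots=s_js_is_j\cdots$ with $m_{ij}$ letters on
each side. It is \emph{right-angled} if every $m_{ij}$ is $2$ or $\infty$. It is
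\emph{dihedral} if $n=2$ and $3\leq m_{12}<\infty$, in which case it is
nonabelian and of spherical type.

We use the following known facts. Artin monoids are cancellative and right-LCM,
and in spherical type any two elements have a common right multiple \cite{BS}.
Right-angled Artin monoids are Nica amenable, and nonabelian ones of spherical
type are not \cite[Theorems 20 and 30]{CL}.

\begin{theorem}
The Nica amenable Artin monoids are exactly the right-angled ones.
\end{theorem}

\begin{proof}
Suppose $3\leq m_{ij}<\infty$, and let $P_1$ be generated by $s_i$ and $s_j$. The
two sides of each defining relation involve the same letters, so all words
representing a given element involve the same letters. It follows that $P_1$ is
closed under factorization and is a dihedral Artin monoid. Any two elements of
$P_1$ have a common right multiple in $P_1$, so orthogonality is preserved. Since
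$P_1$ is not Nica amenable, neither is $A_M^+$, by Theorem~\ref{thm:amenable}.
The converse was quoted above.
\end{proof}

\subsection{Graph Products}
Attach a cancellative right-LCM monoid $P_i$ to each vertex $i$ of a simple
graph. The graph product $P$ is the quotient of the free product of the $P_i$ by
the relations that make adjacent factors commute. It is again cancellative and
right-LCM \cite{FK}.

\begin{corollary}\label{cor:graph}
Let $k$ be a vertex, and suppose $P_j$ has no nontrivial units for $j\neq k$. If
$P$ is Nica amenable, then so is $P_k$.
\end{corollary}

\begin{proof}
Let $\rho_i\colon P\to P_i$ be the retraction sending the other factors to $e$.
Applying $\rho_k$ to a common right multiple shows that $P_k\subset P$ preserves
orthogonality. If $pq\in P_k$, then $\rho_j(pq)=e$ for $j\neq k$. So in any words
for $p$ and $q$, the letters from $P_j$ are units and hence equal $e$. Thus
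$p,q\in P_k$, and Theorem~\ref{thm:amenable} applies.
\end{proof}

\begin{remark}
The hypothesis on units does not appear in \cite[Corollary 4.3]{LL}. It is needed
for this deduction, because a submonoid that is closed under factorization
contains every unit of $P$. It plays no role in Section~\ref{sec:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS}
E.~Brieskorn and K.~Saito.
Artin-Gruppen und Coxeter-Gruppen.
\emph{Invent. Math.}, 17:245--271, 1972.

\bibitem{BLS17}
N.~Brownlowe, N.~S. Larsen, and N.~Stammeier.
On $C^*$-algebras associated to right LCM semigroups.
\emph{Trans. Amer. Math. Soc.}, 369(1):31--68, 2017.

\bibitem{BLS18}
N.~Brownlowe, N.~S. Larsen, and N.~Stammeier.
$C^*$-algebras of algebraic dynamical systems and right LCM semigroups.
\emph{Indiana Univ. Math. J.}, 67(6):2453--2486, 2018.

\bibitem{Coburn}
L.~A. Coburn.
The $C^*$-algebra generated by an isometry.
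\emph{Bull. Amer. Math. Soc.}, 73:722--726, 1967.

\bibitem{CL}
J.~Crisp and M.~Laca.
On the Toeplitz algebras of right-angled and finite-type Artin groups.
\emph{J. Aust. Math. Soc.}, 72(2):223--245, 2002.

\bibitem{Cuntz}
J.~Cuntz.
Simple $C^*$-algebras generated by isometries.
\emph{Comm. Math. Phys.}, 57:173--185, 1977.

\bibitem{FK}
J.~Fountain and M.~Kambites.
Graph products of right cancellative monoids.
\emph{J. Aust. Math. Soc.}, 87(2):227--252, 2009.

\bibitem{Hume}
J.~B. Hume.
Quasi-regular representations, algebraic covers, and singular ideals.
arXiv:2612.01690, 2026.

\bibitem{LL}
M.~Laca and B.~Li.
Amenability and functoriality of right-LCM semigroup C*-algebras.
arXiv:2001.04570, 2020.

\bibitem{BLi}
B.~Li.
Regular dilation and Nica-covariant representation on right LCM semigroups.
\emph{Integral Equations Operator Theory}, 91(4):36, 2019.

\bibitem{Milan}
D.~Milan.
$C^*$-algebras of inverse semigroups: amenability and weak containment.
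arXiv:math/0610342, 2006.

\bibitem{NS}
S.~Neshveyev and N.~Stammeier.
The groupoid approach to equilibrium states on right LCM semigroup C*-algebras.
arXiv:1912.03141, 2019.

\bibitem{Nica}
A.~Nica.
$C^*$-algebras generated by isometries and Wiener-Hopf operators.
\emph{J. Operator Theory}, 27(1):17--52, 1992.

\bibitem{Norling}
M.~D. Norling.
Inverse semigroup $C^*$-algebras associated with left cancellative semigroups.
\emph{Proc. Edinb. Math. Soc.}, 57:533--564, 2014.

\bibitem{Rieffel}
M.~A. Rieffel.
Induced representations of $C^*$-algebras.
\emph{Adv. Math.}, 13:176--257, 1974.

\bibitem{Steinberg}
B.~Steinberg.
Strong Morita equivalence of inverse semigroups.
arXiv:0901.2696, 2009.

\bibitem{Uchimura}
T.~Uchimura.
Inverse sets and inverse correspondences over inverse semigroups.
arXiv:2404.06163, 2024.

\end{thebibliography}

\end{document}
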